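# Rough path stability of nonlinear parabolic equations from one Euler estimate and a closed graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Caruana–Friz–Oberhauser theorem on the equation $du=F(t,x,Du,D^2u)\,dt-Du\cdot V(x)\,d\mathbf z$, for all $p\ge1$ and under the original hypotheses. One estimate for ordinary differential equations, taken in a Hölder norm of the initial point, replaces the theory of rough differential equations and their derivative flows. One closed graph argument then gives existence, the initial condition, convergence and continuous dependence.

## 1. The theorem

### Rough paths

Fix $p\ge1$ and put $N=\lfloor p\rfloor$. The signature $S(h)$ of a Lipschitz path $h$ in $\mathbb R^d$ consists of the integrals
$$S^w(h)=\int_{t_1<\dots<t_m}dh^{w_1}_{t_1}\cdots dh^{w_m}_{t_m},$$
indexed by words $w$ of length $1\le|w|=m\le N$. Signatures form a group $G$. Its product and inverse are polynomial, and correspond to concatenation and reversal of paths.

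The Carnot–Carathéodory norm $|\sigma|$ is the length of a shortest path, or *geodesic*, with signature $\sigma$. In particular $|\sigma^w|\le|\sigma|^{|w|}$. The metric $|\sigma^{-1}\sigma'|$ induces the usual topology on $G$. See [13, Ch. 7] for these definitions.

The space $C^{p\text{-var}}$ consists of the continuous paths $\mathbf z:[0,T]\to G$ that start at the unit and satisfy
$$|\mathbf z|_p^p:=\sup_{(t_j)}\sum_j|\mathbf z_{t_j}^{-1}\mathbf z_{t_{j+1}}|^p<\infty .$$
We write $h_I$ for the restriction of $h$ to an interval $I$. A Lipschitz path is identified with its lift $t\mapsto S(h_{[0,t]})$, and $|h|_p$ always refers to the lift.

Let $\Omega_R=\{|\mathbf z|_p\le R\}$, with the *uniform* metric. All we use about the $p$-variation topology is that a convergent sequence lies in some $\Omega_R$ and converges there.

### The equation

Put $Q=[0,T)\times\mathbb R^n$. The spaces BC and BUC of bounded continuous and bounded uniformly continuous functions carry the locally uniform topology. Viscosity inequalities are imposed for $0<t<T$, with $C^2$ test functions. For smooth $z$ we consider
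$$\partial_tu=F(t,x,Du,D^2u)-Du\cdot V(x)\dot z,\qquad u(0,\cdot)=g.\tag{1}$$

Let $\Phi$ be the set of families $(\phi_t)_{0\le t\le T}$ of diffeomorphisms of $\mathbb R^n$ with $\phi_0=\mathrm{id}$ such that $\phi-\mathrm{id}$ and $\phi^{-1}-\mathrm{id}$ lie in $C([0,T];C_b^3)$. The norms of these two differences make $\Phi$ a complete metric space. For $\phi\in\Phi$ consider
$$\partial_tv=F^\phi(t,x,Dv,D^2v),\qquad v(0,\cdot)=g.\tag{2}$$
Here $F^\phi$ is $F$ after the change of variables $y=\phi_t(x)$. With $\psi=\phi_t^{-1}$ and $J=D\psi(y)$,
$$F^\phi(t,x,\zeta,X)=F\Big(t,\,y,\,J^{\mathsf T}\zeta,\;J^{\mathsf T}XJ+\sum_i\zeta_iD^2\psi^i(y)\Big).$$

We assume throughout:

* **(V)** The fields $V_1,\dots,V_d$ are $\mathrm{Lip}^{\gamma+2}$ for some $\gamma>p$. For non-integer $\gamma$ this is the Hölder space $C_b^{\gamma+2}$.
* **(F)** $F$ is continuous and degenerate elliptic, and comparison holds for (2) for every $\phi\in\Phi$. That is, if a bounded upper semicontinuous subsolution lies below a bounded lower semicontinuous supersolution at $t=0$, then it does so on $Q$.

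Our $\Phi$ is contained in the class $\Phi^{(3)}$ of [7], so the "$\Phi^{(3)}$-invariant comparison" assumed there implies the comparison in (F).

Let $\phi^{\mathbf z}$ be the flow of $dy=V(y)\,d\mathbf z$, which Proposition A below constructs. As in [7], we set
$$u^{\mathbf z,g}(t,y)=v\big(t,(\phi^{\mathbf z}_t)^{-1}(y)\big)$$
whenever (2) with $\phi=\phi^{\mathbf z}$ has a solution $v\in\mathrm{BC}(Q)$. Such a solution is unique by (F).

**Theorem** (Caruana–Friz–Oberhauser [7, Theorem 1]). *Assume (V) and (F).*

*(i) Let smooth paths $z^\varepsilon$ converge to $\mathbf z$ in the $p$-variation rough path topology, and let $g^\varepsilon\to g$ in BUC. Suppose that the corresponding problems (1) have uniformly bounded viscosity solutions $u^\varepsilon\in\mathrm{BC}(Q)$. Then $u^{\mathbf z,g}$ exists and $u^\varepsilon\to u^{\mathbf z,g}$ locally uniformly. In particular, the limit lies in $\mathrm{BC}(Q)$ and depends only on $(\mathbf z,g)$.*

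*(ii) Any two solutions with the same driver satisfy $\sup_Q|u^{\mathbf z,g}-u^{\mathbf z,\hat g}|\le\sup|g-\hat g|$.*

*(iii) The solution map is continuous: if $(\mathbf z_k,g_k)\to(\mathbf z,g)$ in $C^{p\text{-var}}\times\mathrm{BUC}$ and the $u^{\mathbf z_k,g_k}$ exist and are uniformly bounded, then $u^{\mathbf z,g}$ exists and is their locally uniform limit.*

In (iii) we have written out the standing hypothesis of existence and uniform boundedness. The proof in [7] uses it tacitly, and (iii) is false without a bound (see Section 5).

## 2. Previous work and what is new

The proof in [7] quotes the theorem that rough differential equations generate $C^3$ flows depending continuously on the driver ([16], [13, §11.2]). It transforms (1) into (2) and quotes the Barles–Perthame stability theorem. It then identifies the initial values in a separate appendix, applies comparison and a Dini-type lemma, and repeats the argument for (iii).

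I know of no simpler proof in the literature. The scheme is reused in [11] and supplemented by existence and regularity results in [10]. The intrinsic theories [6, 14, 17] also build on rough differential equations.

Most of the work lies in the quoted flow theorem. Something of the kind is unavoidable: for $F=0$ the solution is $g\circ\phi_t^{-1}$, so the Theorem contains a form of Lyons' limit theorem [15]. The standard proof [13, Chs. 10–11] first develops existence, uniqueness and continuity for rough differential equations. It then identifies the derivatives as solutions of linear rough equations and proves their continuity in the driver.

There are other routes to the flow. Coutin and Lejay [8] use controlled paths and the implicit function theorem for $p<3$. Bailleul [1] sews approximate flows in the supremum norm, with a second induction for the first derivative. See also [3] for Hölder norms of order at most one, and [2] for derivative flows.

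The present proof makes two simplifications.

1. **One estimate gives the whole flow theorem.** We prove Davie's estimate directly in a $C^r$ norm of the flow map, with $r>3$. Composition loses a derivative in that norm, but (V) leaves enough regularity to absorb the loss. Convergence then has to be checked only in the supremum norm, and interpolation supplies three derivatives. We need no rough integral, no well-posedness theory for rough equations, and no equation for any derivative of the flow.

2. **One closed graph gives the whole PDE part.** We treat the flow and the initial datum as extra variables of the solution. A single observation about maxima yields both the limit equation and its initial condition. The Dini lemma and the second pass for (iii) disappear.

Several ideas are borrowed. The change of variables is that of [7], and is built into hypothesis (F). The halving argument is Davie's [9], and the use of geodesics is due to Friz and Victoir [12]. Working with maps and telescoping their compositions follows [1]. The functions $v^\pm$ below are half-relaxed limits in the sense of [5], and testing with a large time derivative at $t=0$ is classical [4]. No theorem from these works is used. Beyond the definitions, we use only ordinary differential equations and elementary facts about Hölder norms.

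## 3. The closed graph argument

The first proposition is proved in Section 4.

**Proposition A.** *The map sending a Lipschitz path $z$ to the flow $\phi^z$ of $\dot y=V(y)\dot z$ extends to a map $C^{p\text{-var}}\to\Phi$ that is continuous on each $\Omega_R$.*

**Proposition B.** *Fix $M$. Let $A$ be the set of $\alpha=(\phi,g)\in\Phi\times\mathrm{BC}(\mathbb R^n)$ for which (2) has a continuous solution $v_\alpha$ with $|v_\alpha|\le M$. Then $A$ is closed, and $(\alpha,P)\mapsto v_\alpha(P)$ is continuous on $A\times Q$.*

*Proof.* Let $\Gamma\subset\bar A\times Q\times[-M,M]$ be the closure of the graph of this function. Its fibres over $\bar A\times Q$ are nonempty and compact.

Fix $\alpha=(\phi,g)\in\bar A$. Let $v^+(P)$ and $v^-(P)$ be the largest and smallest elements of the fibre over $(\alpha,P)$. Since $\Gamma$ is closed, $v^+$ is upper and $v^-$ is lower semicontinuous. Write $\mathcal L\xi=\partial_t\xi-F^\phi(t,x,D\xi,D^2\xi)$.

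*The observation.* Take $\xi\in C^2$, a point $P=(t_0,x_0)\in Q$, and a box
$$B=\{(t,x)\in Q:\ |t-t_0|\le\delta,\ |x-x_0|\le\delta\},\qquad 0<\delta<T-t_0 .$$
Choose $(\alpha_k,P_k)\to(\alpha,P)$ with $\alpha_k\in A$ and $v_{\alpha_k}(P_k)\to v^+(P)$. Let $P_k'$ maximize $v_{\alpha_k}-\xi$ on $B$. Along a subsequence, $P_k'\to P'$ and $v_{\alpha_k}(P_k')\to\rho$, where
$$\rho\le v^+(P'),\qquad \rho-\xi(P')\ge v^+(P)-\xi(P).\tag{3}$$

Suppose that $P'$ is interior to $B$ relative to $Q$. Then, for large $k$, either the viscosity inequality or the initial condition for $v_{\alpha_k}$ applies at $P_k'$. Since $F^\phi$ is jointly continuous in $\phi$ and its arguments, in the limit
$$\mathcal L\xi(P')\le0,\qquad\text{or}\qquad P'=(0,x')\ \text{ and }\ \rho=g(x').\tag{4}$$

*The equation.* Let $v^+-\xi$ have a local maximum at $P$, with $t_0>0$. Adding $|\cdot-P|^4$ to $\xi$ makes the maximum strict on a small box $B$. Then (3) forces $P'=P$, and (4) gives $\mathcal L\xi(P)\le0$. So $v^+$ is a subsolution.

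*The initial condition.* Let $t_0=0$ and $\xi=\lambda t+\mu|x-x_0|^2$. Choose $\mu>2M/\delta^2$. Then choose $\lambda>2M/\delta$ so large that $\mathcal L\xi>0$ on $B$, which is possible because $D\xi$ and $D^2\xi$ do not involve $\lambda$. By (3),
$$0\le\xi(P')\le\rho-v^+(P)\le2M,$$
so $P'$ is interior to $B$ relative to $Q$. Now (4) gives $v^+(P)\le\rho=g(x')$ with $|x'-x_0|\le\delta$. Letting $\delta\to0$ yields $v^+(0,\cdot)\le g$.

*Conclusion.* Symmetrically, $v^-$ is a supersolution with $v^-(0,\cdot)\ge g$. By (F), $v^+\le v^-$. Thus $v^+=v^-$ is a continuous solution, so $\alpha\in A$. Every fibre of $\Gamma$ is therefore a single point, and a bounded real function with closed graph is continuous. ∎

**Proof of the Theorem.**

(iii) Proposition A gives $\phi^{\mathbf z_k}\to\phi^{\mathbf z}$ in $\Phi$. Apply Proposition B with $M$ a common bound for the solutions. It shows that $u^{\mathbf z,g}$ exists and that $v_\alpha(t,\phi_t^{-1}(y))$ is jointly continuous in $\alpha=(\phi,g)\in A$ and $(t,y)\in Q$. Joint continuity gives locally uniform convergence.

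(i) Let $u$ solve (1) for a smooth $z$, and put $v(t,x)=u(t,\phi^z_t(x))$. The identity $\xi(t,x)=\eta(t,\phi^z_t(x))$ matches $C^2$ test functions $\xi$ for $v$ with $C^2$ test functions $\eta$ for $u$. At corresponding points, the chain rule gives
$$\partial_t\xi-F^{\phi^z}(\cdot,D\xi,D^2\xi)=\partial_t\eta+D\eta\cdot V\dot z-F(\cdot,D\eta,D^2\eta).$$
Hence $v$ solves (2), that is, $u=u^{z,g}$. So (i) is a special case of (iii).

(ii) Let $v,\hat v$ be the corresponding solutions of (2), and put $c=\sup|g-\hat g|$. The functions $\hat v\pm c$ solve the same equation, so (F) gives $\hat v-c\le v\le\hat v+c$. ∎

## 4. The flow

Decreasing $\gamma$ if necessary, we may fix exponents
$$p<q<\beta<\gamma<N+1,\qquad \theta=\beta-N,\qquad r=3+\gamma-\beta .$$
Then $3<r<r+\theta<4$.

For non-integer $s$, let $\|f\|_s$ be the $C_b^s$ norm. It is the sum of the supremum norms of the partial derivatives of orders $0,\dots,\lfloor s\rfloor$ and the $(s-\lfloor s\rfloor)$-Hölder seminorms of those of top order. Write $\|f\|=\|f\|_r$. Constants $C$ depend only on $V$, the dimensions and the exponents.

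### Two calculus inequalities

If $\|a-\mathrm{id}\|\le1$ and $\|b-\mathrm{id}\|\le1$, then
$$\|f\circ a\|\le(1+C\|a-\mathrm{id}\|)\,\|f\|,\tag{5}$$
$$\|f\circ a-f\circ b\|\le C\|f\|_{r+\kappa}\|a-b\|^\kappa\qquad(\kappa=1\text{ or }\kappa=\theta).\tag{6}$$

For (5), the chain rule writes $\partial^\nu(f\circ a)$ as $(\partial^\nu f)\circ a$ plus products that each contain a derivative of $a-\mathrm{id}$. These products contribute at most $C\|a-\mathrm{id}\|\|f\|$. Composition with $a$ does not increase supremum norms, and it multiplies Hölder seminorms by at most $1+C\|a-\mathrm{id}\|$.

For (6) with $\kappa=1$, apply (5) and $\|f_1f_2\|\le C\|f_1\|\|f_2\|$ to
$$f\circ a-f\circ b=\int_0^1Df\big(b+s(a-b)\big)(a-b)\,ds .$$
For $\kappa=\theta$, let $\tilde f$ be a mollification of $f$ at scale $\tau=\|a-b\|$. It satisfies the usual bounds
$$\|f-\tilde f\|\le C\tau^\theta\|f\|_{r+\theta},\qquad\|\tilde f\|_{r+1}\le C\tau^{\theta-1}\|f\|_{r+\theta}.$$
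Apply (5) to $f-\tilde f$ and the case $\kappa=1$ to $\tilde f$.

### The Euler estimate

For a Lipschitz path $h$, let $\varphi_h$ map the initial value of $\dot y=V(y)\dot h$ to its final value. Define $V_{iw}=(DV_w)V_i$ recursively, and put
$$E_h=\mathrm{id}+\sum_{1\le|w|\le N}S^w(h)\,V_w,\qquad e(h)=\|\varphi_h-E_h\| .$$
The map $E_h$ depends only on $S(h)$. By (V), $V_w\in C_b^{\gamma+3-|w|}$. Hence (6) applies to $V_w$ with $\kappa=1$ when $|w|<N$, and with $\kappa=\theta$ when $|w|=N$.

**Lemma.** *There are $K<\infty$ and $\ell_0\in(0,1]$ such that every Lipschitz path with $|h|_q<\ell_0$ satisfies*
$$e(h)\le K|h|_q^\beta\qquad\text{and}\qquad\|\varphi_h-\mathrm{id}\|\le1 .$$

*Proof.* In Steps 1 and 2, $\ell$ is any number below a small fixed constant.

*Step 1: if $h$ has length at most $\ell$, then $e(h)\le C\ell^\beta$.*

By (5) and induction, the Picard iterates of $\phi_t=\mathrm{id}+\int_0^tV\circ\phi_s\,dh_s$ stay within $C\ell\le1$ of the identity in $\|\cdot\|$. Hölder bounds pass to uniform limits, so $\|\phi_t-\mathrm{id}\|\le C\ell$. Applying the fundamental theorem of calculus $N$ times gives
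$$\varphi_h-E_h=\sum_{|w|=N}\int_{t_1<\dots<t_N}(V_w\circ\phi_{t_1}-V_w)\,dh^{w_1}_{t_1}\cdots dh^{w_N}_{t_N}.$$
By (6), this has norm at most $C\ell^\theta\ell^N=C\ell^\beta$.

*Step 2: if $h$ is $h_1$ followed by $h_2$, with $|S(h_i)|\le\ell$ and $e(h_i)\le\ell$, then*
$$e(h)\le(1+C\ell)\big(e(h_1)+e(h_2)\big)+C\ell^\beta.\tag{7}$$

Put $a=\varphi_{h_1}$, $b=\varphi_{h_2}$ and $E=E_{h_2}$. Let $\tilde a,\tilde b$ be the flow maps along geodesics with signatures $S(h_1),S(h_2)$. All five maps are within $C\ell\le 1$ of the identity. By Step 1,
$$\|a-\tilde a\|\le e(h_1)+C\ell^\beta\le C\ell .$$
Since $\varphi_h=b\circ a$,
$$\varphi_h-E_h=(b-E)\circ a+(E\circ a-E\circ\tilde a)+(E-\tilde b)\circ\tilde a+(\tilde b\circ\tilde a-E_h).$$

The first term has norm at most $(1+C\ell)e(h_2)$, by (5). By (6), the second has norm at most
$$(1+C\ell)\|a-\tilde a\|+C\ell^N\|a-\tilde a\|^\theta\le(1+C\ell)e(h_1)+C\ell^\beta .$$
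The third has norm at most $C\ell^\beta$, by Step 1 and (5). So does the fourth, by Step 1, because the two geodesics together form a path of length at most $2\ell$ with signature $S(h)$. This proves (7).

*Step 3: halving.*

Let $C_1$ serve as the constant in both steps. As $\beta>q$, we can choose $K\ge C_1$ with $2K+C_1<2^{\beta/q}K$. Then choose $\ell_0$ so small that both steps apply for $\ell\le\ell_0$ and
$$K\ell_0^{\beta-1}\le1,\qquad 2K(1+C_1\ell_0)+C_1\le2^{\beta/q}K.\tag{8}$$

Let $|h|_q<\ell\le\ell_0$. Use $\omega(t)=|h_{[0,t]}|_q^q+ct$ as a new time, with $c>0$ chosen to make the final time $\ell^q$. The function $\omega$ is continuous, because extending a path increases $|\cdot|_q$ by at most the added length. Also
$$\omega(t)-\omega(s)\ge|S(h_{[s,t]})|^q+c(t-s).$$
So in the new time $h$ is still Lipschitz, and $|S(h_I)|\le|I|^{1/q}$ for every interval $I\subset[0,\ell^q]$. Neither $\varphi_h$ nor $E_h$ has changed.

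We claim that $e(h_I)\le K|I|^{\beta/q}$ for every such $I$. Since $q>1$, the path $h_I$ has length at most $|I|^{1/q}$ for all sufficiently short $I$, and then Step 1 gives the claim.

Suppose the claim holds for both halves of $I$, and put $\lambda=(|I|/2)^{1/q}$. Each half has error at most $K\lambda^\beta\le\lambda$. So (7), with $\lambda$ in place of $\ell$, and (8) give
$$e(h_I)\le\big(2K(1+C_1\lambda)+C_1\big)\lambda^\beta\le K|I|^{\beta/q}.$$
The claim follows by induction.

Thus $e(h)\le K\ell^\beta$, and we let $\ell\downarrow|h|_q$. Finally, $\|\varphi_h-\mathrm{id}\|\le e(h)+C\ell_0\le1$ after decreasing $\ell_0$. ∎

### Proof of Proposition A

Let $z^k$ be Lipschitz paths whose lifts converge in $\Omega_R$. We show that their flows $\phi^k$ form a Cauchy sequence in $\Phi$.

The lifts are equicontinuous. So, given $\epsilon>0$, there is a partition of $[0,T]$ within whose cells all increments of all the lifts have norm at most $\epsilon$. Cut $z^k_{[s,t]}$ along this partition into pieces $h^k_j$. Then
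$$\sum_j|h^k_j|_q^q\le\epsilon^{q-p}\sum_j|h_j^k|_p^p\le\epsilon^{q-p}R^p.$$
For small $\epsilon$ the Lemma applies to every piece. Since $\beta>q$, it gives
$$\sum_je(h_j^k)\le K\epsilon^{q-p}R^p.\tag{9}$$

*Boundedness in $C^r$.* Fix one such $\epsilon$. The flow map along $z^k_{[s,t]}$ is a composition of boundedly many maps within distance $1$ of the identity. Using (5) repeatedly in $f\circ a-\mathrm{id}=(f-\mathrm{id})\circ a+(a-\mathrm{id})$, we get
$$\sup_{k,s,t}\big\|\varphi_{z^k_{[s,t]}}-\mathrm{id}\big\|<\infty.\tag{10}$$
In particular, these maps have a common Lipschitz constant $L$.

*Convergence in $C^0$.* Now take any small $\epsilon$, and $s=0$. Pass from $\phi^k_t$ to $\phi^l_t$ by replacing the factors one at a time, earliest first. At each replacement, the later factors compose to one of the $L$-Lipschitz maps in (10). Hence, by (9),
$$\|\phi_t^k-\phi_t^l\|_\infty\le L\sum_j\|\varphi_{h_j^k}-\varphi_{h_j^l}\|_\infty\le2LK\epsilon^{q-p}R^p+L\sum_j\|E_{h_j^k}-E_{h_j^l}\|_\infty .$$
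For fixed $\epsilon$, the last sum tends to $0$ as $k,l\to\infty$, uniformly in $t$, because the signatures converge uniformly. So $(\phi^k)$ is uniformly Cauchy.

*Convergence in $\Phi$.* Combine (10) with the interpolation inequality
$$\|f\|_{C_b^3}\le C\|f\|_\infty^{1-3/r}\|f\|^{3/r}.$$
It shows that each $\phi^k-\mathrm{id}$ lies in $C([0,T];C^3_b)$ and that the sequence is Cauchy there.

The inverse $(\phi^k_t)^{-1}$ is the composition of the flow maps along the reversed pieces. These pieces have the same $q$-variations and the inverse signatures, so the same argument applies. Thus $(\phi^k)$ converges in $\Phi$. Interlacing two sequences shows that the limit depends only on the limit of the lifts.

*Extension.* Given $\mathbf z\in\Omega_R$, interpolate it by geodesics on finer and finer grids. The interpolants are lifts of Lipschitz paths and converge uniformly to $\mathbf z$.

They also lie in $\Omega_{3R}$. Indeed, each increment splits into at most one piece between grid points and at most two pieces inside cells. Over any partition, the $p$-th powers of the norms of each kind of piece sum to at most $R^p$. The total is therefore at most $3^{p-1}\cdot2R^p\le(3R)^p$.

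Define $\phi^{\mathbf z}$ as the limit of the flows of the interpolants. If $\mathbf z_k\to\mathbf z$ in $\Omega_R$, choose Lipschitz paths $z^k\in\Omega_{3R}$ within $1/k$ of $\mathbf z_k$ whose flows are within $1/k$ of $\phi^{\mathbf z_k}$. These flows converge to $\phi^{\mathbf z}$, and hence so do the $\phi^{\mathbf z_k}$. ∎

This completes the proof of the Theorem.

## 5. The bound in part (iii)

**A bound is necessary.** Take the heat equation with $V=0$, which satisfies (F) by [7, Example 3]. Let $g_k\ge0$ be a smooth bump supported in $\{|x|\ge k\}$, scaled so that the solution equals $1$ at $(T/2,0)$. Then $g_k\to0$ locally uniformly, which is the topology that [7] puts on BUC, but the solutions do not tend to $0$.

**When it is automatic.** Suppose $c=\sup|F(t,x,0,0)|<\infty$, as in the sufficient condition given in [7]. Comparison with $\pm(\|g\|_\infty+ct)$ bounds every solution by $\|g\|_\infty+cT$.

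Suppose also that (1) is solvable in $\mathrm{BC}(Q)$ for all smooth $z$ and all $g\in\mathrm{BUC}$. Proposition A and the closedness of $A$ then give existence for Lipschitz drivers, by mollification, and for all drivers in $C^{p\text{-var}}$, by geodesic interpolation.

The solution map is thus defined on all of $C^{p\text{-var}}\times\mathrm{BUC}$. By (iii), it is continuous when the initial data range over any uniformly bounded set. In particular, it is continuous everywhere if BUC is given the supremum norm.
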